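\documentclass[pra]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\zb}{\bar z}
\newcommand{\stm}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title{Exact Realization of the Non-abelian Seiberg-Witten Map by Fields in Phase Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase-space realization of the Seiberg-Witten gauge theory is extended to the Seiberg-Witten map at finite noncommutativity $\theta$. In each noncommutative plane the $U(N)$ Seiberg-Witten equation is solved in closed form, up to a gauge transformation, by inverting a positive Toeplitz operator. The resulting map has no singularity at any value of $\theta$. This is proved for every rapidly decreasing $U(1)$ potential when $\theta$ has rank two and, for any rank, for all $U(N)$ potentials in a neighborhood of zero that does not depend on $\theta$. The map is one-to-one on gauge orbits.
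\end{abstract}

\maketitle

\section{Introduction}

In their analysis of open strings in a background $B$-field, Seiberg and Witten~\cite{sw} found two structures. One is a gauge theory with field strength $F_{ij}=\partial_iA_j-\partial_jA_i-i[A_i,A_j]$, where fields are multiplied with the Moyal product of parameter $\theta$. The other is a map relating this theory to an ordinary gauge theory, defined by a nonlinear differential equation in $\theta$. Amorim, Khanna, Malbouisson, Malbouisson and Santana~\cite{amorim} realized the first structure with fields in phase space. Here the second is realized as well. We solve the Seiberg-Witten equation for the $U(N)$ potentials and show that, for the fields specified in Theorem~2, the solution exists for all $\theta$.

The construction of Ref.~\cite{amorim} was extended to isospin in Ref.~\cite{cruz}, and a Moyal gauge theory on the cotangent bundle has also been studied as a higher-spin model~\cite{mhs}. These works concern the gauge symmetry and the Lagrangian. The non-abelian Seiberg-Witten map is known as a formal series in $\theta$~\cite{jsw,brace,ulker}, or as a formal series in the field with coefficients exact in $\theta$~\cite{martin,trampetic}. For $U(1)$ there is a closed formula giving the ordinary field strength in terms of the noncommutative fields~\cite{liu,oo,mukhi,lm}. Explicit solutions are known for special configurations, such as constant field strengths and linear potentials, and they can be singular at finite $\theta$~\cite{sw,bytsko,aschieri}. Berezin-Toeplitz quantization gives a different relation between gauge fields and matrices~\cite{bt}.

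An operator form of the equation was derived in Refs.~\cite{ks,poly}. Polychronakos~\cite{poly} pointed out two open problems: to find a solution in terms of the potentials themselves, and to go from $U(1)$ to $U(N)$. To our knowledge, neither a closed solution nor an existence theorem at finite $\theta$ has been available for non-abelian fields without special symmetry.

Our method uses known ideas from other subjects. In a plane, the operator form of the equation is, up to a conjugation, the isospectral flow $\dot Y=[X,Y^2]$ studied for finite matrices by Bloch and Iserles~\cite{bi}, which suggests looking for conserved data. The data are built from the linear problem of the non-abelian Radon transform~\cite{mz,novikov}. The fields are recovered by a spectral factorization of Wiener-Masani type~\cite{wm}; factorizations of this kind have been applied to the commutative X-ray transform by Paternain and Salo~\cite{ps}. What is new here is that keeping the data fixed, and changing only the product used in the factorization, solves the Seiberg-Witten equation. Since the data stay positive as operators in phase space, the factorization never breaks down.

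Section~II places the noncommutative theories inside the phase-space algebra. In Section~III the Seiberg-Witten equation is written for the covariant momenta, and uniqueness is proved. The solution formula is derived in Section~IV and matched to a given potential in Section~V. Abelian fields are worked out in Section~VI, and Section~VII contains the conclusions.

\section{Noncommutative space-time in phase space}

Let $\Gamma=T^*\mathbb{R}^d$, with coordinates $(q^k,p_k)$ and star product $\star$ such that $[q^k,p_l]_\star=i\delta^k_l$. We write the covariant momenta of Ref.~\cite{amorim} as $p_k-A_k(q,p)$, with $A_k$ a Hermitian $N\times N$ matrix. A gauge transformation conjugates them by a $\star$-unitary function. For a real antisymmetric matrix $\theta$, define on $\mathbb{R}^d$
\begin{equation}
f*g=f\,\exp\Big(\tfrac{i}{2}\overleftarrow{\partial}_k\theta^{kl}\overrightarrow{\partial}_l\Big)\,g ,
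\qquad
(\iota_\theta f)(q,p)=f\big(q-\tfrac12\theta p\big).
\end{equation}
The second formula is the familiar Bopp shift~\cite{bopp}. The linear functions $q^k-\frac12\theta^{kl}p_l$ have commutators $i\theta^{kl}$, so that
\begin{equation}
\iota_\theta(f*g)=\iota_\theta f\star\iota_\theta g,\qquad
[p_k,\iota_\theta f]_\star=-i\,\iota_\theta(\partial_kf).
\label{embed}
\end{equation}
On potentials $\iota_\theta A_k$, therefore, the gauge law, the field strength and the Yang-Mills equation in phase space reduce to those of the Seiberg-Witten theory with parameter $\theta$. One phase-space theory contains the noncommutative theories for all $\theta$. From now on $\iota_\theta$ and $*$ are omitted: \emph{all products, inverses and powers are Moyal ones}, unless stated otherwise.

Let $\B$ denote the smooth functions on $\mathbb{R}^d$ that are bounded together with all their derivatives. Their values may be matrices, or bounded operators between two given Hilbert spaces. Each $f\in\B$ acts as the operator $(\iota_\theta f)\star$ on square-integrable functions on $\Gamma$. We write $\|f\|_\theta$ for its norm, and inequalities between elements of $\B$ are operator inequalities.

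We need two standard facts of the Weyl calculus~\cite{rieffel,zworski,teufel}. First, the product is associative and continuous on $\B$, and smooth in $\theta$. Along a line $\theta(t)=\theta(0)+t\epsilon$,
\begin{equation}
(fg)^{\displaystyle\cdot}=\dot f g+f\dot g+\tfrac i2\epsilon^{kl}\partial_kf\,\partial_lg .
\label{dot}
\end{equation}
Second, the Calder\'on-Vaillancourt inequality and its converse hold:
\begin{equation}
\|f\|_\theta\le C\max_{|\beta|\le m}\sup_x|\partial^\beta f|,\qquad
\sup_x|f|\le C\max_{|\beta|\le m}\|\partial^\beta f\|_\theta .
\label{cv}
\end{equation}
Here $m$ depends only on $d$, and $C$ is locally bounded in $\theta$ and independent of the Hilbert spaces. (The converse for operator values follows from the scalar case by taking matrix elements.)

\stm{Lemma 1} \emph{Let $f(t)\in\B$ be smooth in $t$, with $0<c_-\le f\le c_+$. Then every real power $f^\gamma$ is in $\B$ and is smooth in $t$. The norm $\|\partial^\beta f^\gamma\|_\theta$ is bounded in terms of $\beta$, $\gamma$, $c_\pm$ and the norms $\|\partial^{\beta'}f\|_\theta$ with $|\beta'|\le|\beta|$.}

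\medskip
To prove it, expand $f^\gamma$ in the binomial series in $1-f/c_+$, whose norm is at most $\rho=1-c_-/c_+<1$. By the Leibniz rule and Eq.~(\ref{dot}), a derivative of order $k$ in $(x,t)$ of the $n$-th power is a sum of $O(n^{2k})$ products with at most $2k$ differentiated factors. Its norm is $O(n^{2k}\rho^{\,n-2k})$. All the differentiated series converge in operator norm, and hence in $\B$ by Eq.~(\ref{cv}). \hfill$\square$

\section{Seiberg-Witten equation in phase space}

We adjoin the momenta to $\B$, that is, we consider polynomials $\sum_\beta f_\beta\,p^\beta$ with $p_kf=fp_k-i\partial_kf$, as dictated by Eq.~(\ref{embed}). The derivatives $\partial_k$ and $\partial_t$ act on the coefficients only, and Eq.~(\ref{dot}) remains true. With $\Pi_k=p_k-A_k$ we have
\begin{equation*}
D_kX=\partial_kX-i[A_k,X]=i[\Pi_k,X],\qquad D_k\Pi_l=-F_{kl}.
\end{equation*}
Two potentials are gauge equivalent if $\Pi'_k=u\Pi_ku^\dagger$ for a unitary $u\in\B$.

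Let $A_k(t)$ and $\lambda(t)$ be Hermitian elements of $\B$, smooth in $t$. Following the Seiberg-Witten rule for adjoint fields~\cite{sw}, set
\begin{equation}
\nabla X=\dot X+\tfrac14\epsilon^{kl}\{A_k,(\partial_l+D_l)X\}-i[\lambda,X],
\label{nabla}
\end{equation}
where braces denote the anticommutator. Then $(\nabla X)^\dagger=\nabla X^\dagger$, and the condition $\nabla\Pi_i=0$ reads
\begin{equation}
\dot A_i=-\tfrac14\epsilon^{kl}\{A_k,\partial_lA_i+F_{li}\}+D_i\lambda .
\label{SW}
\end{equation}
This is the Seiberg-Witten equation. The last term is the usual freedom of performing a $\theta$-dependent gauge transformation~\cite{ak,poly}. By a \emph{solution} we mean a pair $(A,\lambda)$ as above satisfying Eq.~(\ref{SW}).

A field of type $(A',A)$ couples to $A'$ on the left and to $A$ on the right. We regard it as an off-diagonal block of an adjoint field for $(A'\oplus A,\lambda'\oplus\lambda)$, so all the formulas below apply to it. The symbol $0$ stands for the vanishing potential with $\lambda=0$.

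The basic property of $\nabla$ is a covariant version of Eq.~(\ref{dot}):
\begin{equation}
\nabla(XY)=(\nabla X)Y+X\nabla Y+\tfrac i2\epsilon^{kl}D_kX\,D_lY .
\label{leib}
\end{equation}
Indeed, put $E_l=\partial_l+D_l$. Since $[A_k,X]=i(D_k-\partial_k)X$, the anticommutator term in Eq.~(\ref{nabla}) fails to be a derivation by
\begin{equation*}
\tfrac14\epsilon^{kl}\big([A_k,X]E_lY+E_lX\,[Y,A_k]\big)
=\tfrac i2\epsilon^{kl}\big(D_kX\,D_lY-\partial_kX\,\partial_lY\big).
\end{equation*}
Adding Eq.~(\ref{dot}) gives Eq.~(\ref{leib}). Applying it to $i[\Pi_i,X]$ we find, for any solution,
\begin{equation}
\nabla(D_iX)=D_i\nabla X+\tfrac12\epsilon^{kl}\{F_{ki},D_lX\}.
\label{comm}
\end{equation}

\stm{Lemma 2} \emph{Let $X$ be a finite family of matrix fields, and let $M$ be a finite sum of left and right multiplications by elements of $\B$ that are smooth in $t$. Then $\nabla X=MX$ has exactly one solution in $\B$ with a given value in $\B$ at $t_0$. It exists on the whole interval on which the coefficients are defined.}

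\medskip
The equation has the form $\dot X=-\frac12\epsilon^{kl}\{A_k,\partial_lX\}+M'X$, with $M'$ of the same kind as $M$. Left and right multiplications by $a\in\B$ are bounded on $L^2(\mathbb{R}^d)$, and their adjoints are the multiplications by $a^\dagger$. An integration by parts gives
\begin{equation*}
2\,\mathrm{Re}\,\langle X,\epsilon^{kl}\{A_k,\partial_lX\}\rangle=-\langle X,\epsilon^{kl}\{\partial_lA_k,X\}\rangle ,
\end{equation*}
so the first-order term is skew-symmetric up to a bounded operator. Commuting the equation with $\partial^\beta$ produces terms with at most $|\beta|$ derivatives of $X$. For the pointwise product with $x^j$ we have $x^j\cdot(aX)=a(x^j\cdot X)+\frac i2\theta^{jl}(\partial_la)X$, and similarly on the right. Commuting with $x^j$ thus removes one power of $x$ and adds at most one derivative. Hence the norms $\|X\|_m^2=\sum_{|\beta|+|\gamma|\le m}\|x^\gamma\cdot\partial^\beta X\|^2_{L^2}$ obey $|\partial_t\|X\|_m^2|\le C_m\|X\|_m^2$. Friedrichs' regularization preserves these estimates and yields a solution for Schwartz initial values.

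The adjoint equation has the same form, so pairing with its Schwartz solutions proves uniqueness in $\B$. For existence in $\B$, split the initial value with a partition of unity formed by the lattice translates of one bump function. The constants $C_m$ are unchanged when the coefficients are translated. The solution generated by the piece at the lattice point $n$ is therefore $O((1+|x-n|)^{-d-1})$, uniformly in $n$, and so are its derivatives. The sum over $n$ is the required solution. \hfill$\square$

\stm{Proposition 1} \emph{If two solutions of Eq.~(\ref{SW}) on an interval are gauge equivalent at one value of $t$, they are gauge equivalent at all values.}

\medskip
Let the unitary $u$ relate $A$ to $A'$ at $t_0$. This means that $D_iu=0$, with $u$ regarded as a field of type $(A',A)$. Solve $\nabla U=0$ with $U(t_0)=u$. By Eq.~(\ref{comm}) the fields $D_iU$ obey a homogeneous system of the kind treated in Lemma~2, so they vanish for all $t$. Equation~(\ref{leib}) then gives $\nabla(U^\dagger U)=\nabla(UU^\dagger)=0$. Since $\nabla1=0$, uniqueness implies that $U$ is unitary. \hfill$\square$

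\medskip
Thus the Seiberg-Witten map, where it exists, is well defined and one-to-one on gauge orbits, whatever the choice of $\lambda$. Matter fields $\phi$, of type $(A,0)$, are carried along by $\nabla\phi=0$. By Lemma~2 this is a linear bijection, and by Eq.~(\ref{leib}) it takes $u\phi$ to $U\phi$. It remains to construct the solutions of Eq.~(\ref{SW}).

\section{Exact Seiberg-Witten fields}

Let $\theta(t)=\theta'+t\epsilon$, where $\epsilon^{12}=-\epsilon^{21}=1$ are the only nonzero entries of $\epsilon$, and $\theta'$ involves only the directions $j\ge3$. Put $z=x^1+ix^2$, and write $a_z=\frac12(a_1-ia_2)$, $a_{\zb}=\frac12(a_1+ia_2)$ for any covector. Then
\begin{equation}
\tfrac i2\epsilon^{kl}a_kb_l=a_zb_{\zb}-a_{\zb}b_z .
\label{cplx}
\end{equation}
We introduce a spectral parameter $w=e^{2i\varphi}$ and the operator
\begin{equation*}
\delta=\partial_{\zb}+w\,\partial_z=e^{i\varphi}\,\tau\cdot\partial ,
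\end{equation*}
where $\tau=(\cos\varphi,\sin\varphi)$. We also put $n=(-\sin\varphi,\cos\varphi)$.

Bounded matrix functions of $w$ act by multiplication on $L^2(S^1;\mathbb{C}^N)$. An element $K\in\B$ whose values are such operators is called \emph{line-constant} if $\delta K=0$.

\stm{Lemma 3} \emph{The operators defined by a line-constant $K$ at different values of $t$ are unitarily equivalent.}

\medskip
For almost every $w$, $K$ depends on $x^1,x^2$ only through $n\cdot x$. (One exceptional set serves for all $x$, because the derivatives of $K$ are bounded.) In phase space $n\cdot x$ becomes $n\cdot q+\frac t2\tau\cdot p$. This is the conjugate of $n\cdot q$ by $\exp[\frac{it}2(n\cdot p)(\tau\cdot p)]$, a unitary that depends on $\varphi$ only through $w$ and commutes with the remaining coordinates. \hfill$\square$

\medskip
By \emph{data} we mean $t$-independent, line-constant elements $J$ and $K_j$, $j\ge3$, such that
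\begin{equation}
0<c_-\le J\le c_+,\qquad K_j-K_j^\dagger=i\partial_jJ .
\label{data}
\end{equation}
By Lemma~3, if the inequalities hold for one $t$, they hold for all $t$ with the same constants.

Let $P$ be the projector onto the Hardy space $H^2$, spanned by the modes $w^k$ with $k\ge0$, and let $e:\mathbb{C}^N\to H^2$ be the inclusion of the constants. The Toeplitz operator $T=PJP$ on $H^2$ satisfies $c_-\le T\le c_+$. By Lemma~1 the following elements of $\B$ exist and are smooth in $t$ on the whole real line:
\begin{equation}
T^{-1}=\frac1{c_+}\sum_{k\ge0}\Big(1-\frac T{c_+}\Big)^k,\qquad
h=e^\dagger T^{-1}e,\qquad s=h^{1/2},\qquad g=T^{-1}e\,s^{-1}.
\label{hsg}
\end{equation}
Here $h$ and $s$ are $N\times N$ matrices, with $c_+^{-1}\le h\le c_-^{-1}$. The column $g$ is a power series in $w$ with matrix coefficients, and $g^\dagger(\cdots)g$ includes the average over the circle.

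\stm{Theorem 1} \emph{For any data, the potential}
\begin{equation}
A_{\zb}=i\,s^{-1}\partial_{\zb}s,\qquad A_z=A_{\zb}^\dagger,\qquad
A_j=i\,s^{-1}\partial_js+g^\dagger K_j\,g
\label{sol}
\end{equation}
\emph{is Hermitian, belongs to $\B$, and solves Eq.~(\ref{SW}) for all real $t$, with a Hermitian $\lambda\in\B$.}

\medskip
From the definitions,
\begin{equation}
e^\dagger g=s,\qquad PJg=e\,s^{-1},\qquad g^\dagger Jg=1 .
\label{norm}
\end{equation}
We use the invertibility of $T$ in the following form. Let $Y\in\B$ be a column with only modes $k\ge0$. If $JY$ has no modes $k>0$, then $TY=e\,m$ for some matrix $m$, and therefore
\begin{equation}
Y=g\,\mu\quad\text{for a $w$-independent matrix }\mu\in\B .
\label{key}
\end{equation}

First we find the linear equation obeyed by $g$. Let $\chi=T^{-1}e=gs$. Since $J\chi$ is $e$ plus modes $k<0$, the column $J\delta\chi=\delta(J\chi)$ has no modes $k>0$. By Eq.~(\ref{key}), $\delta\chi$ is $\chi$ times a matrix, and the zero mode fixes this matrix: $\delta\chi=\chi\,h^{-1}\partial_{\zb}h$. Substituting $\chi=gs$ and $h=s^2$ gives
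\begin{equation*}
\delta g=g\,s^{-1}\partial_{\zb}s-w\,g\,(\partial_zs)s^{-1}=-i\,gA_{\zb}-i\,w\,gA_z .
\end{equation*}
Regarding $g$ as a field of type $(0,A)$, this says that
\begin{equation}
(D_{\zb}+wD_z)\,g=0 .
\label{par}
\end{equation}
We call a column with this property \emph{parallel}.

Next we show that the last term of Eq.~(\ref{leib}) drops out for parallel columns. Only the components $A_1,A_2$ enter $\nabla$. Let $\K$ be $t$-independent and line-constant, possibly polynomial in the momenta, and of type $(0,0)$, so that $\nabla\K=0$. The column $\K g$ is again parallel. By Eqs.~(\ref{leib}), (\ref{cplx}) and (\ref{par}),
\begin{equation}
\nabla(\K g)=\K\nabla g+\partial_z\K\,(D_{\zb}+wD_z)g=\K\nabla g .
\label{Kg}
\end{equation}
The adjoint of Eq.~(\ref{par}) is $D_{\zb}g^\dagger=-(D_zg^\dagger)w$. The extra term in $\nabla(g^\dagger\cdot\K g)$ is thus $D_zg^\dagger\,(D_{\zb}+wD_z)(\K g)=0$, and
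\begin{equation}
\nabla(g^\dagger\K g)=(\nabla g)^\dagger\K g+g^\dagger\K\nabla g .
\label{gKg}
\end{equation}

Now we determine $\nabla g$, taking $\lambda=0$ for the moment. On fields of type $(0,A)$, $\nabla$ involves only derivatives and right multiplications, so it does not mix the modes in $w$. Hence $\nabla g$ has only modes $k\ge0$, while $J\nabla g=\nabla(Jg)$ has no modes $k>0$. Equation~(\ref{key}) gives $\nabla g=g\mu$. Taking $\K=J$ in Eq.~(\ref{gKg}) and using $g^\dagger Jg=1$, we obtain $\mu^\dagger+\mu=0$. Restoring $\lambda$ adds $ig\lambda$ to $\nabla g$, so the Hermitian choice $\lambda=i\mu$ makes $\nabla g=0$. With this choice,
\begin{equation}
\nabla(g^\dagger\K g)=0\quad\text{for every such }\K .
\label{cons}
\end{equation}

Finally, the covariant momenta are all of this form. Define
\begin{equation*}
\K_{\zb}=J(p_{\zb}+wp_z),\qquad \K_j=Jp_j-K_j .
\end{equation*}
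Equation~(\ref{par}) is equivalent to $(p_{\zb}+wp_z)g=g\Pi_{\zb}+wg\Pi_z$. Moreover $g^\dagger Jwg=0$, because $Jg$ has only modes $k\le0$ and $wg$ only modes $k>0$. Therefore $g^\dagger\K_{\zb}g=\Pi_{\zb}$. For $j\ge3$, Eq.~(\ref{norm}) gives $g^\dagger J\partial_jg=s^{-1}\partial_js$, so that
\begin{equation*}
g^\dagger\K_jg=p_j-i\,s^{-1}\partial_js-g^\dagger K_jg=\Pi_j .
\end{equation*}
The second condition in Eq.~(\ref{data}) says that $\K_j$ is Hermitian, and hence so is $A_j$. By Eq.~(\ref{cons}), $\nabla\Pi_{\zb}=\nabla\Pi_j=0$, and $\nabla\Pi_z=0$ follows by taking the adjoint. This is Eq.~(\ref{SW}). \hfill$\square$

\section{Seiberg-Witten map for $U(N)$ fields}

We now construct data from a potential $A\in\B$ given at $t=t_0$. We assume that $A$ and all its derivatives decrease faster than any power in the plane $(x^1,x^2)$, uniformly in the other variables. Products are taken at $t_0$. Put $\alpha=A_{\zb}+wA_z$. We call $A$ \emph{regular} if the equation
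\begin{equation}
\delta\psi=i\alpha\,\psi
\label{psi}
\end{equation}
has an invertible matrix solution such that $\psi$ and $\psi^{-1}$ are holomorphic in $|w|<1$ and bounded in $\B$ uniformly in $w$. We denote the boundary values on the circle by the same symbols.

For $|w|<1$, $\delta$ is inverted by the convolution $R_w$ in the plane with the kernel $1/[\pi(z-w\zb)]$, which is holomorphic in $w$. To estimate it uniformly, write $w=re^{2i\varphi}$ and rotate the plane by $\varphi$. Apart from a common phase, $\delta$ and $\alpha$ become
\begin{equation*}
\tfrac12[(1+r)\partial_1+i(1-r)\partial_2],\qquad \tfrac12[(1+r)A_1+i(1-r)A_2].
\end{equation*}
In this frame write $f=\int\tilde f(x^1,k)e^{ikx^2}dk$ and define
\begin{equation*}
\|f\|_{(\infty)}=\int\sup_{x^1}\|\tilde f(x^1,k)\|_{\theta'}\,dk,\qquad
\|f\|_{(1)}=\iint\|\tilde f(x^1,k)\|_{\theta'}\,dx^1dk ,
\end{equation*}
where $\|\cdot\|_{\theta'}$ is the operator norm in the remaining variables. We adjoin a unit with $\|1\|_{(\infty)}=1$. The norm $\|f\|_{(\infty)}$ dominates $\|f\|_{\theta}$, since the operator of $f$ is an integral over $k$ of functions of the single operator $x^1$ multiplied by unitaries.

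The transform of $u=R_wf$ obeys $[(1+r)\partial_1-(1-r)k]\tilde u=2\tilde f$. It is obtained by integrating $\tilde f$ over a half-line against a decaying exponential. The transform of a product is
\begin{equation*}
\widetilde{fu}(x^1,k)=\int\tilde f\big(x^1-\tfrac{t_0}2k',k-k'\big)\,\tilde u\big(x^1+\tfrac{t_0}2(k-k'),k'\big)\,dk' .
\end{equation*}
It follows that $\|\cdot\|_{(\infty)}$ is submultiplicative and that
\begin{equation}
\|R_wf\|_{(\infty)}\le\frac2{1+r}\|f\|_{(1)},\qquad
\|fu\|_{(1)},\ \|uf\|_{(1)}\le\|f\|_{(1)}\|u\|_{(\infty)} .
\label{est}
\end{equation}
Let
\begin{equation}
\nu(A)=\sup_\varphi\big(\|A_1\|_{(1)}+\|A_2\|_{(1)}\big),
\label{nu}
\end{equation}
where the components and the norms refer to the frame rotated by $\varphi$. This number does not involve $t_0$.

\stm{Lemma 4} \emph{The potential $A$ is regular if $\nu(A)<1/2$. It is also regular, whatever its size, if $N=1$ and $\theta(t_0)=0$.}

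\medskip
In the first case we solve $\psi=1+iR_w(\alpha\psi)$ by iteration. Each term is holomorphic in $w$. By Eq.~(\ref{est}), the $k$-th term has $(\infty)$-norm at most $\nu^k$. Its derivative $\partial^\beta$ is a sum of $k^{|\beta|}$ terms with at most $|\beta|$ differentiated factors $\alpha$, so the differentiated series converge as well, uniformly in $w$. Since $\|\psi-1\|_{(\infty)}\le\nu/(1-\nu)<1$, the Neumann series gives $\psi^{-1}$ with bounds of the same kind. Equation~(\ref{cv}) converts these into bounds in $\B$. In the second case the product is the ordinary one, and $\psi=\exp(iR_w\alpha)$. \hfill$\square$

\stm{Proposition 2} \emph{For a regular potential $A$, set}
\begin{equation}
J=\psi^\dagger\psi,\qquad
K_j=\psi^\dagger\big[i\partial_j\psi+(A_j+V_j+V_j^\dagger)\psi\big],\qquad
V_j=-w\,\psi\,R_w\big(\psi^{-1}F_{zj}\psi\big)\,\psi^{-1}.
\label{JK}
\end{equation}
\emph{These are data, and at $t=t_0$ the corresponding solution (\ref{sol}) is gauge equivalent to $A$.}

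\medskip
On the circle, the adjoint of Eq.~(\ref{psi}) is $\delta\psi^\dagger=-i\psi^\dagger\alpha$. Hence $\delta J=0$, and the bounds on $\psi^{\pm1}$ give the inequalities in Eq.~(\ref{data}). The field $\psi^{-1}F_{zj}\psi$ is rapidly decreasing in the plane, uniformly in $w$. By Eq.~(\ref{est}), $V_j$ is bounded in $\B$ and holomorphic in $w$, and it vanishes at $w=0$. It satisfies $(D_{\zb}+wD_z)V_j=-wF_{zj}$, and by conjugation $(D_{\zb}+wD_z)V_j^\dagger=-F_{\zb j}$. Since $D_k\Pi_j=-F_{kj}$, the operator $D_{\zb}+wD_z$ annihilates $\Pi_j-V_j-V_j^\dagger$. Now Eqs.~(\ref{JK}) and (\ref{psi}) give
\begin{equation}
\K_j=\psi^\dagger(\Pi_j-V_j-V_j^\dagger)\psi,\qquad
\K_{\zb}=\psi^\dagger(\Pi_{\zb}+w\Pi_z)\psi .
\label{Kpsi}
\end{equation}
Thus $\K_j$ is Hermitian and line-constant, as required.

The column $\psi^{-1}e$ has only modes $k\ge0$, and $J\psi^{-1}e=\psi^\dagger e$ has no modes $k>0$. By Eq.~(\ref{key}), $\psi^{-1}e=g(t_0)u$ with $u\in\B$. Then $u^\dagger u=1$ by Eq.~(\ref{norm}). The zero mode gives $su=\psi^{-1}|_{w=0}$, so $u$ is invertible, and hence unitary. We insert $g(t_0)=\psi^{-1}e\,u^\dagger$ in $g^\dagger\K g$ and use Eq.~(\ref{Kpsi}). The terms $V_j$, $V_j^\dagger$ and $w\Pi_z$ have zero average over the circle. The covariant momenta of the solution at $t_0$ are therefore $u\Pi_ku^\dagger$. \hfill$\square$

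\medskip
We turn to $\theta$ of higher rank. Let $\theta_0$ and $\theta_1$ be block diagonal in the same orthonormal frame, with $L=\lfloor d/2\rfloor$ planes. The Seiberg-Witten map depends on a path in $\theta$-space~\cite{ak}. We use the path whose $\ell$-th leg takes the $\ell$-th block from its initial to its final value, and we match consecutive legs up to a gauge transformation. We have to show that the output of each leg is regular for the next one.

Define
\begin{equation*}
[f]_{\ell,m}=\max\|X\,\partial^\beta f\|_\theta ,
\end{equation*}
where $|\beta|\le m$, $X$ runs over the products of at most $m$ coordinates of the planes $\ell+1,\dots,L$, and $\theta$ is the current value on the path. Suppose that the potential $A$ entering the $\ell$-th leg has all $[A]_{\ell-1,m}$ finite. Apply the second inequality (\ref{cv}) in the $\ell$-th plane only, taking the operators of the other planes as values. It shows that $A$ is rapidly decreasing in that plane. It also shows that the $(1)$- and $(\infty)$-norms of each $X\partial^\beta A$ are at most $C[A]_{\ell-1,m'}$, for some $m'$ and with $C$ independent of $\theta_1$. In particular $\nu(A)\le C[A]_{\ell-1,m_0}$ for a fixed $m_0$. We claim that, if $\nu(A)\le1/4$, the potential $\hat A$ at the end of the leg satisfies
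\begin{equation}
[\hat A]_{\ell,m}\le C_m\,[A]_{\ell-1,m'},
\label{step}
\end{equation}
where $m'$ depends on $m$, and $C_m$ depends on $\theta_0$ and increases with $[A]_{\ell-1,m'}$, but does not depend on $\theta_1$.

Call a field \emph{small} if it obeys estimates of the form (\ref{step}), and \emph{bounded} if the operator norms of its derivatives are bounded by constants of the same kind as $C_m$. Moving a coordinate of a later plane past a factor costs the commutator $i\theta_0^{jl}\partial_l$. Hence the adjoint of a small field is small, and so is its product with a bounded field, in either order. The same argument applies to the norms in Eq.~(\ref{est}).

The proof of Lemma~4 shows that $\psi^{\pm1}$ are bounded. Since $X$ commutes with $R_w$, Eq.~(\ref{est}) shows that $\psi-1=iR_w(\alpha\psi)$ and $V_j$ are small. So $J-1$ and $K_j$ are small at the start of the leg. The fields $X\partial^\beta(J-1)$ and $X\partial^\beta K_j$ are line-constant, and by Lemma~3 their norms, like $c_\pm$, do not change along the leg. By Lemma~1, $T^{-1}$, $s^{\pm1}$, $(s+1)^{-1}$ and $g$ are bounded. Then
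\begin{equation*}
h-1=-e^\dagger(T-1)T^{-1}e,\qquad s-1=(h-1)(s+1)^{-1}
\end{equation*}
are small, and Eq.~(\ref{sol}) shows that $\hat A$ is small. This proves Eq.~(\ref{step}).

For a Schwartz potential, each $[A]_{0,m}$ is bounded by a Schwartz seminorm, by Eq.~(\ref{cv}). Applying Eq.~(\ref{step}) repeatedly, we see that $\nu\le1/4$ holds on all $L$ legs as soon as one Schwartz seminorm of the initial potential is small enough. If $\theta_0=0$, every $\theta_1$ is block diagonal in some orthonormal frame, and the seminorm can be taken rotation invariant. Together with Theorem~1, Lemma~4 and Propositions~1 and~2, this proves the main result.

\stm{Theorem 2} \emph{Let $A$ be a $U(N)$ potential on $\mathbb{R}^d$ with Schwartz components.}

\emph{(i) Let $\theta=t\epsilon$ have rank two. Suppose that $N=1$, with no restriction on $A$, or that $\nu(A)<1/2$. Then the Seiberg-Witten equation has a solution for all real $t$ that starts at $t=0$ from the gauge orbit of $A$. It is given by Eqs.~(\ref{JK}), (\ref{hsg}) and (\ref{sol}).}

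\emph{(ii) For each block diagonal $\theta_0$ there is a neighborhood $\mathcal U$ of zero in the Schwartz space with the following property. For $A\in\mathcal U$ and every $\theta_1$ that is block diagonal in the same frame, the Seiberg-Witten map from $\theta_0$ to $\theta_1$ exists along the path described above. It is given by $\lfloor d/2\rfloor$ applications of the same formulas. For $\theta_0=0$, a single neighborhood serves for all antisymmetric $\theta_1$.}

\emph{In both cases the solution is smooth and bounded with all its derivatives, and it is unique up to gauge transformations. Two potentials have gauge-equivalent images if and only if they are gauge equivalent.}

\medskip
The proof of Proposition~1 also applies to formal power series in $t$, for which Lemma~2 is a recursion. The Taylor series at $t=0$ of the solution in (i) is therefore formally gauge equivalent to the usual Seiberg-Witten expansion, and Eq.~(\ref{sol}) is a resummation of that expansion. Part (i) covers every purely spatial noncommutativity in $3+1$ dimensions, since an antisymmetric $3\times3$ matrix has rank at most two.

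Part (ii) applies in both directions. In particular, take $\mathbb{R}^d$ to be the eight-dimensional phase space itself, $\theta_0$ its Poisson tensor, and $\theta_1=0$. Complete a potential $A_\mu(q,p)$ of Refs.~\cite{amorim,cruz} with components along $p$, which do not enter the Lagrangian, and let gauge transformations act on all eight components. Then every small Schwartz potential has an ordinary $U(N)$ counterpart on $\Gamma$ at the physical value of $\hbar$, and this counterpart determines its gauge orbit.

\section{Abelian fields and orthogonal polynomials}

For $N=1$, $d=2$ and $t_0=0$, the data are explicit. In the rotated frame, as $r\to1$, the transform of $iR_w\alpha$ tends to $-i\int_{x^1}^\infty\tilde A_1$ for $k>0$ and to $i\int_{-\infty}^{x^1}\tilde A_1$ for $k<0$. The transform of $\log J=2\,\mathrm{Re}(iR_w\alpha)$ is then $-i\,\mathrm{sgn}(k)\int\tilde A_1dx^1=|k|^{-1}\int\tilde F_{12}\,dx^1$. With ordinary products, this gives
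\begin{equation}
J(x,w)=\exp\Big[-\frac1\pi\int F_{12}(y)\,\log|n\cdot(x-y)|\,d^2y\Big].
\label{Jab}
\end{equation}

If $F_{12}$ is rotationally symmetric, then $J=j(n\cdot x)$ for a single even function $j$. For $t>0$ write $z=\sqrt{2t}\,a$, with $a$ an annihilation operator and $|m\rangle$ its number states. Then $J=e^{i\varphi a^\dagger a}j(x^2)e^{-i\varphi a^\dagger a}$, where $x^2$ is the second coordinate. The span of the vectors $w^k|m+2k\rangle$, $k\ge0$, is invariant under $T$, so $h$ is diagonal. If $Q_m$ projects onto the levels $\ge m$, the Schur complement formula gives
\begin{equation*}
h_m=\langle m|(Q_m\,j\,Q_m)^{-1}|m\rangle=\min_f\langle f|j^{-1}|f\rangle ,
\end{equation*}
where $f$ runs over $|m\rangle$ plus combinations of lower levels. Let $\mathcal N_m$ be the squared norm of the monic orthogonal polynomial of degree $m$ for the weight
\begin{equation}
e^{-b^2/t}\,\frac{db}{j(b)},
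\label{weight}
\end{equation}
and let $\mathcal N^0_m$ be its value for $j=1$. The levels are Hermite functions of $b=x^2$, so $h_m=\mathcal N_m/\mathcal N_m^0$, with $\mathcal N^0_m/\mathcal N^0_{m-1}=mt/2$.

Denote the noncommutative fields by a hat. The covariant coordinate $Z=z-2it\hat A_{\zb}=s^{-1}zs$ obeys $[Z,Z^\dagger]=2t(1+t\hat F_{12})$. Its only nonzero matrix elements satisfy $|\langle m-1|Z|m\rangle|^2=2tm\,h_m/h_{m-1}=4r_m$, where $r_m=\mathcal N_m/\mathcal N_{m-1}$ are the recurrence coefficients of the polynomials. With $r_0=0$, the eigenvalues of the field strength are
\begin{equation}
\hat F_m=\frac{2(r_{m+1}-r_m)}{t^2}-\frac1t,\qquad m=0,1,2,\dots
\label{eig}
\end{equation}

A constant field $F$ lies outside Theorem~2, but it provides a check. It corresponds to $j\propto e^{-Fb^2}$, and Eq.~(\ref{eig}) then gives $\hat F=F/(1-tF)$, which is the result of Ref.~\cite{sw}. The pole occurs where the weight (\ref{weight}) ceases to be integrable. For a Schwartz potential $j$ is bounded above and below, so there is no pole, even if $1-tF_{12}(x)$ changes sign.

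\section{Concluding remarks}

We have extended the phase-space realization of the Seiberg-Witten theory from the gauge symmetry to the map between ordinary and noncommutative fields. In each plane the $U(N)$ equation is reduced to a linear problem with $\theta$-independent data. Positivity of these data, as operators in phase space, gives a closed solution for the potentials at every value of $\theta$.

The results concern classical fields and gauge orbits. The function $\lambda$ in Eq.~(\ref{SW}) is determined by the construction, and we do not claim that the gauge $\lambda=0$ stays regular. The initial potentials are rapidly decreasing, which excludes a net abelian flux. For rank greater than two the path selects a frame, so the map is not claimed to be Lorentz covariant. Large non-abelian fields are covered, for rank two, only when they are regular. The case in which Eq.~(\ref{psi}) has no bounded invertible solution remains open.

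\begin{thebibliography}{99}

\bibitem{sw} N. Seiberg and E. Witten, JHEP \textbf{09}, 032 (1999).

\bibitem{amorim} R.G.G. Amorim, F.C. Khanna, A.P.C. Malbouisson, J.M.C. Malbouisson and A.E. Santana, arXiv:1402.1446.

\bibitem{cruz} J.S. Cruz-Filho, R.G.G. Amorim, F.C. Khanna, A.E. Santana, A.F. Santos and S.C. Ulhoa, arXiv:1906.08078.

\bibitem{mhs} M. Cvitan, P. Dominis Prester, S. Giaccari, M. Pauli\v{s}i\'c and I. Vukovi\'c, arXiv:2102.09254.

\bibitem{jsw} B. Jur\v{c}o, P. Schupp and J. Wess, Nucl. Phys. B \textbf{604}, 148 (2001).

\bibitem{brace} D. Brace, B.L. Cerchiai, A.F. Pasqua, U. Varadarajan and B. Zumino, JHEP \textbf{06}, 047 (2001).

\bibitem{ulker} K. \"Ulker and B. Yap{\i}\c{s}kan, Phys. Rev. D \textbf{77}, 065006 (2008).

\bibitem{martin} C.P. Mart\'{\i}n, Phys. Rev. D \textbf{86}, 065010 (2012).

\bibitem{trampetic} J. Trampeti\'c and J. You, arXiv:1501.00276.

\bibitem{liu} H. Liu, Nucl. Phys. B \textbf{614}, 305 (2001).

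\bibitem{oo} Y. Okawa and H. Ooguri, Phys. Rev. D \textbf{64}, 046009 (2001).

\bibitem{mukhi} S. Mukhi and N.V. Suryanarayana, JHEP \textbf{05}, 023 (2001).

\bibitem{lm} H. Liu and J. Michelson, Phys. Lett. B \textbf{518}, 143 (2001).

\bibitem{bytsko} A.G. Bytsko, JHEP \textbf{01}, 020 (2001).

\bibitem{aschieri} P. Aschieri and A. Deser, arXiv:1809.05426.

\bibitem{bt} H. Adachi, G. Ishiki and S. Kanno, \emph{Matrix regularization for gauge theories}, arXiv:2311.14984.

\bibitem{ks} P. Kraus and M. Shigemori, arXiv:hep-th/0110035.

\bibitem{poly} A.P. Polychronakos, arXiv:hep-th/0206013.

\bibitem{bi} A.M. Bloch and A. Iserles, Found. Comput. Math. \textbf{6}, 121 (2006).

\bibitem{mz} S.V. Manakov and V.E. Zakharov, Lett. Math. Phys. \textbf{5}, 247 (1981).

\bibitem{novikov} R.G. Novikov, J. Inst. Math. Jussieu \textbf{1}, 559 (2002).

\bibitem{wm} N. Wiener and P. Masani, Acta Math. \textbf{98}, 111 (1957).

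\bibitem{ps} G.P. Paternain and M. Salo, arXiv:2006.02257.

\bibitem{bopp} M. Chaichian, M.M. Sheikh-Jabbari and A. Tureanu, Phys. Rev. Lett. \textbf{86}, 2716 (2001).

\bibitem{rieffel} M.A. Rieffel, \emph{Deformation Quantization for Actions of $\mathbb{R}^d$}, Mem. Amer. Math. Soc. \textbf{106}, no. 506 (1993).

\bibitem{zworski} M. Zworski, \emph{Semiclassical Analysis} (AMS, Providence, 2012), Chaps. 4 and 8.

\bibitem{teufel} S. Teufel, \emph{Adiabatic Perturbation Theory in Quantum Dynamics} (Springer, Berlin, 2003), Appendix A.

\bibitem{ak} T. Asakawa and I. Kishimoto, JHEP \textbf{11}, 024 (1999).

\end{thebibliography}

\end{document}
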